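# On estimation of fractal dimension for 2D time-series from candlesticks of a single scale

Claude

*Autonomous unpublished manuscript*

The fractal dimension of a price path can be recovered from candlesticks of one fixed duration, without letting that duration tend to zero. The estimate rests on a functional relation for the probability that the high lies very close to the open. For a nonparametric class of Gaussian processes with a general smoother trend, it converges at a polynomial rate and is asymptotically normal, with a variance that depends on the dimension only. In the same setting the two-scale formula, the regression estimate and every method based on close prices are inconsistent.

## 1. Introduction.

The Minkowski dimension $D$ of a graph is usually estimated by regression over covers of several sizes [2, 3]. Zhabin [1] reduced the number of sizes to two. If $S(\delta)$ is the area covered by candlesticks of duration $\delta$, his estimate is

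$$2-\frac{\ln\big(S(\alpha\delta)/S(\delta)\big)}{\ln\alpha}. \tag{1}$$

There is a developed theory for box-counting [4] and increment-based [5] estimators, surveyed in [6], and for recent pathwise estimators of roughness [7, 8]. All of them compare at least two time scales, and their consistency requires the sampling step to tend to zero. At a fixed step, such as one day, they measure roughness at that step, which need not be related to $D$.

Here we use one scale and keep it fixed. To our knowledge, this gives the first nonparametric estimator of $D$ that is proved consistent in this regime.

The closest earlier work concerns the law of the maximum. Pickands [9] showed that its far upper tail depends on the local roughness. We use the lower tail instead. For fractional Brownian motion (fBm), Molchan [10] found the exponent of this tail, and Aurzada and Baumgarten [11] treated logarithmic moving boundaries. Exact asymptotics were obtained by Mönch [12] for $H<1/2$ and by Hashorva and Novikov [13] for all $H$.

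We use the theorem of [13] and two of its lemmas. The new steps are the passage to a general spectrum and trend, with error bounds uniform in the trend, and the limit theory for dependent candlesticks. The statistic itself is Hill's [14].

## 2. Fractal dimension estimation from one scale and its applications

Let the path be $X=U+Z$. Here $U$ is a continuous centred Gaussian process with stationary increments,

$$E(U_t-U_s)^2=\int|e^{i\lambda t}-e^{i\lambda s}|^2f(\lambda)\,d\lambda .$$

We assume the following, for some unknown $H\in(0,1)$, $\sigma>0$ and $0<\eta<\min(H,1-H)$.

**(A)** $f(\lambda)=\sigma^2|\lambda|^{-1-2H}\big(1+O(|\lambda|^{-2\eta})\big)$ as $|\lambda|\to\infty$, and $f(\lambda)/\lambda^2$ is bounded away from zero on bounded sets.

**(B)** The trend $Z$ is independent of $U$. Every moment of its Hölder constant of order $H+\eta$ on $[(k-1)\delta,k\delta]$ is bounded in $k$.

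The trend need not be Gaussian or stationary. The graph of $U$ has dimension $2-H$ almost surely [15]. Adding $Z$ changes the area of a cover of size $\Delta$ by $O(\Delta^{H+\eta})$, so the graph of $X$ also has $D=2-H$.

For the $k$-th candlestick, let $W_k$ be the high minus the open:

$$W_k=\max_{(k-1)\delta\le t\le k\delta}X_t-X_{(k-1)\delta}.$$

Order $n$ such values as $W_{(1)}\le\dots\le W_{(n)}$ and put

$$T=\frac1m\sum_{j=1}^m\ln\frac{W_{(m+1)}}{W_{(j)}},\qquad \widehat D=1+\frac1{1+T}. \tag{2}$$

**Theorem 1.** *Assume (A) and (B). Fix $\delta>0$ and $0<p<\eta/(2H)$, and put $\kappa=(1-H)/H$.*

*(a) For each $k$ there is $c_k\in(0,\infty)$ such that*

$$P(W_k\le\varepsilon)=c_k\,\varepsilon^{\kappa}\big(1+O(\varepsilon^p)\big),\qquad \varepsilon\to0 .$$

*(b) If $m\to\infty$ and $m\le n^\theta$ with $\theta<1/2$, then*

$$\widehat D-D=O_P\big(m^{-1/2}+(m/n)^{p/\kappa}\big).$$

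*(c) If moreover $\theta<\eta/(1-H+\eta)$, then*

$$\sqrt m\,(\widehat D-D)\ \Rightarrow\ N\big(0,\ (D-1)^2(2-D)^2\big).$$

Part (a) gives a functional relation in the price scale instead of the time scale:

$$P(W_k\le\alpha\varepsilon)\sim\alpha^{(D-1)/(2-D)}\,P(W_k\le\varepsilon). \tag{3}$$

The choice $m=\lfloor n^{1/3}\rfloor$ gives a polynomial rate for every process in the class. The choice $m=\lfloor e^{\sqrt{\ln n}}\rfloor$ always gives the normal limit. The asymptotic standard error is at most $1/(4\sqrt m)$.

### 2.1 Application of relation (3) for Brownian motion

For standard Brownian motion, the reflection principle gives $P(W_k\le\varepsilon)\sim\varepsilon\sqrt{2/(\pi\delta)}$. The exponent in (3) equals $1$, which gives the known value $D=3/2$.

### 2.2 Fractal dimension estimation for fractional time-series

Condition (A) holds with every $\eta<\min(H,1-H)$ for:

- fBm, with $f=\sigma^2|\lambda|^{-1-2H}$;
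- the fractional Ornstein–Uhlenbeck process, with $f=\sigma^2|\lambda|^{1-2H}/(A^2+\lambda^2)$;
- the Matérn process, with $f=\sigma^2(A^2+\lambda^2)^{-H-1/2}$.

With any deterministic Lipschitz trend, Theorem 1(c) then applies to every $\theta<\min(H,1/2)$. For $m=\lfloor n^\theta\rfloor$ the error is of order $n^{-\theta/2}$. The estimator does not need to know which model generated the data.

### 2.3 Comparison with covers and with close prices

From now on we take $\delta=1$. Rescaling time preserves (A) and (B).

**Proposition 2.** *(i) For every $D\in(1,2)$ there is a process satisfying (A), with dimension $D$, whose close prices form a standard Gaussian random walk. Hence no function of opens and closes estimates $D$ consistently.*

*(ii) Let $U$ satisfy (A), let $\alpha\ge2$ be an integer, and let $d\in(1,2)$. There is a smooth deterministic trend satisfying (B) for which (1) converges almost surely to $d$ as $n\to\infty$. The same is true of the regression estimate over any fixed finite set of integer scales.*

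*Proof.* (i) Take $f_H=c(1+|\lambda|)^{-1-2H}$, with $c$ so small that $\bar f(\lambda)=\sum_jf_H(\lambda+2\pi j)\le1/(8\pi)$. Put

$$f=f_H+\mathbf 1_{[-\pi,\pi]}\Big(\frac1{2\pi|e^{i\lambda}-1|^2}-\bar f\Big).$$

Then (A) holds. The unit increments have spectral density $|e^{i\lambda}-1|^2\sum_jf(\lambda+2\pi j)=1/(2\pi)$, so they are independent standard normal variables.

(ii) Take $Z_t=A_1t+A_2\sin2\pi t$. The increments of $U$ are mixing, so $S(j)/n\to s_j$, the mean range of $X$ on $[0,j]$. This limit is positive and continuous in $(A_1,A_2)$.

If $A_2=0$ and $A_1\to\infty$, then $s_j/s_1\to j$, and the limiting estimate tends to $1$. If $A_1=0$ and $A_2\to\infty$, then $s_j/s_1\to1$, and it tends to $2$. By continuity it takes every intermediate value. ∎

## 3. Derivation of the estimate

Below, $K$ and $c$ are positive constants that may change from line to line. Let $B$ be the fBm with spectral density $f_0=\sigma^2|\lambda|^{-1-2H}$. By [13, Theorem 1.1],

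$$P\Big(\max_{[0,1]}B\le\varepsilon\Big)=C\varepsilon^\kappa\big(1+O(\varepsilon^{\min(1,\kappa)})\big),\qquad 0<C<\infty. \tag{4}$$

We first split off from both $U$ and $B$ a common component $Y$ with finite memory. We then show that the ratio of probabilities in (3) barely changes when a smoother function is added to $Y$. This transfers (4) from $B$ to $X$, and the finite memory gives a Poisson limit.

### 3.1 A common component with finite memory

**Lemma 3.** *There is a continuous centred stationary Gaussian process $Y$ whose covariance vanishes at lags $\ge1/2$, and whose spectral density satisfies $f_Y\le f$ and*

$$0\le f_0-f_Y\le K|\lambda|^{-1-2H-2\eta},\qquad \inf_{|\lambda|\ge\lambda_0}f_Y/f_0>0\ \text{ for every }\lambda_0>0. \tag{5}$$

*Proof.* Let $\omega$ be the squared Fourier transform of a smooth, even, nonnegative bump supported in $[-1/8,1/8]$, normalized so that $\int\omega=1$. For a large constant $L$ put

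$$q=\sigma^2\big(L+(1+|\lambda|)^{2\eta}\big)^{-(1+2H)/(2\eta)},\qquad f_Y=\Big(1-\frac{\omega}{\omega(0)}\Big)(q*\omega).$$

The Fourier transform of $f_Y$ is supported in $[-1/2,1/2]$. The first factor of $f_Y$ is at most $1$ and is comparable to $\min(\lambda^2,1)$.

We have $|(\ln q)'|\le3/(1+|\lambda|)$, and $\omega$ decreases rapidly. Hence $|(q*\omega)/q-1|\le K/(1+|\lambda|)$, with $K$ independent of $L$. Since $2\eta<1$, for $|\lambda|$ beyond some $\lambda_1\ge1$ independent of $L$,

$$f_Y\le f_0\,\frac{1+K|\lambda|^{-2\eta}}{1+L|\lambda|^{-2\eta}},\qquad \min(f,f_0)\ge\frac{f_0}{1+K|\lambda|^{-2\eta}} .$$

For $|\lambda|\le\lambda_1$ we have $f_Y\le K\lambda^2/L$. So $f_Y\le\min(f,f_0)$ everywhere once $L$ is large.

Finally, $f_Y$ is continuous, positive off $0$, and equal to $f_0(1+O(|\lambda|^{-2\eta}))$ at infinity. This gives (5). ∎

In law, therefore,

$$B=Y-Y_0+V,\qquad U-U_0=Y-Y_0+V',$$

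where $V$ and $V'$ are independent of $Y$ and have spectral densities $f_0-f_Y$ and $f-f_Y$. Their increments over lags $t\le1$ have variance at most $Kt^{2H+2\eta}$. By the theorems of Kolmogorov and Fernique, their Hölder constants of any order below $H+\eta$ on unit intervals have Gaussian tails.

Given $p$, we fix parameters

$$pH<\gamma<\eta/2,\qquad H+2\gamma<H_1<H+\eta,\qquad a=\tfrac14(\gamma/H-p),\qquad \nu=Ha.$$

For functions on $(0,1]$ write

$$R(z)=\sup_t\, t^{-H_1}|z(t)|,\qquad [g]_\nu=\sup_t\, t^{-H-\nu}\big(|g|+t|g'|+t^2|g''|\big).$$

### 3.2 Weighted bounds for the covariance

Let $y$ be a real measure with masses $y_j$ at finitely many points $t_j\in(0,1]$, and put $\langle g,y\rangle=\sum y_jg(t_j)$. Define

$$Q(y,y')=E\,\langle Y-Y_0,y\rangle\langle Y-Y_0,y'\rangle,\qquad \|y\|^2=Q(y,y).$$

Define $Q_B$ and $Q_V$ likewise, so that $Q=Q_B-Q_V$. The use of weights below follows the idea of Combes and Thomas [16].

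**Lemma 4.** *(a) For every $\nu'>0$, $|\langle g,y\rangle|\le K_{\nu'}[g]_{\nu'}\|y\|$.*

*(b) There is $K_1>0$ such that $\Omega(t)=t^{-2\gamma}+K_1$ satisfies $Q(\Omega y,y)\ge c\|t^{-\gamma}y\|^2$ for all $y$.*

*Proof. Step 1.* Up to a constant factor, the stationary process $e^{-Hs}B(e^s)$ has covariance

$$r(s)=\cosh Hs-\tfrac12|2\sinh(s/2)|^{2H}=\sum_{j\ge0}\beta_je^{-\tau_j|s|}.$$

Here $\tau_j=|j-H|$, $\beta_0=\frac12$, and $\beta_j=\frac12(-1)^{j+1}\binom{2H}{j}$ for $j\ge1$.

For $0\le w<\min(H,1-H)$, the Fourier transform of $r(s)\cosh ws$ is

$$\varphi_w(u)=\sum_{j,\pm}\beta_j\frac{\tau_j\pm w}{(\tau_j\pm w)^2+u^2}.$$

It is positive, by the argument of [13, Lemma 2.1]. If $H\le1/2$, all $\beta_j\ge0$. If $H>1/2$, then $\beta_j>0$ and $\tau_j\pm w<1$ for $j\le1$, while $\beta_j<0$ and $\tau_j\pm w>1$ for $j\ge2$. Hence

$$(1+u^2)\varphi_w(u)>2\sum_j\beta_j\tau_j=-2r'(0+)=0 .$$

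The function $r(s)\cosh ws$ and its derivatives decay exponentially. Its only singularity is $-\frac12|s|^{2H}$ times a smooth function equal to $1$ at $0$. So $\varphi_w(u)\sim c|u|^{-1-2H}$, and therefore $\varphi_w(u)\asymp(1+|u|)^{-1-2H}$.

Put $M_y(\zeta)=\sum y_jt_j^{H+\zeta}$. Symmetrizing the quadratic form gives

$$Q_B(t^{-w}y,t^wy)\asymp N(y)^2:=\int|M_y(iu)|^2(1+|u|)^{-1-2H}du. \tag{6}$$

*Step 2.* We show that $\|y\|\asymp N(y)$. Clearly $\|y\|^2\le Q_B(y,y)$.

Let $\phi(\lambda)=\sum y_j(e^{i\lambda t_j}-1)$, so that $Q_B(y,y)=\int|\phi|^2f_0$. The function $\phi$ is the Fourier transform of a measure on $[0,1]$ of total mass zero. The Sobolev norm of order $-H-\frac12$ of this measure is at most $KQ_B(y,y)^{1/2}$.

Pair this measure with $e^{i\lambda t}-1$ multiplied by a fixed smooth cutoff equal to $1$ on $[0,1]$. This gives $|\phi(\lambda)|\le K|\lambda|Q_B(y,y)^{1/2}$ for $|\lambda|\le1$. So for a small fixed $\lambda_0$, the frequencies $|\lambda|\le\lambda_0$ carry at most half of $Q_B(y,y)$. By (5), $Q_B(y,y)\le K\|y\|^2$. Now apply (6) with $w=0$.

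*Step 3.* The function $\tilde g(s)=e^{-Hs}g(e^s)$ has norm at most $K_{\nu'}[g]_{\nu'}$ in $W^{2,2}(-\infty,0)$. Extend it to $W^{2,2}(\mathbb R)$ with comparable norm. Fourier inversion gives

$$\langle g,y\rangle=\frac1{2\pi}\int\widehat{\tilde g}(u)M_y(iu)\,du .$$

Since $1+2H<4$, the Cauchy–Schwarz inequality proves (a).

*Step 4.* Since $t_j\le1$, the function $M_y(\zeta)(1+\zeta)^{-H-1/2}$ belongs to the Hardy space of the right half-plane. Its $L^2$ norm on vertical lines is therefore largest on the imaginary axis.

By (5), $Q_V$ is dominated by a multiple of the covariance form of fBm with index $H+\eta$. Applying (6) to that index, we get for $0\le w\le\eta$

$$Q_V(t^{-w}y,t^{-w}y)\le K\int|M_y(\eta-w+iu)|^2(1+|u|)^{-1-2H}du\le K\|y\|^2. \tag{7}$$

Put $v=t^{-\gamma}y$. By (6), (7) and the Cauchy–Schwarz inequality for $Q_V$,

$$Q(t^{-2\gamma}y,y)=Q_B(t^{-\gamma}v,t^\gamma v)-Q_V(t^{-\gamma}v,y)\ge c\|v\|^2-K\|v\|\|y\|.$$

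Adding $K_1\|y\|^2$ with $K_1$ large proves (b). ∎

### 3.3 Moving the barrier

For a continuous function $b$ with $b(0)>0$, put

$$\Psi(b)=\ln P\big(Y_t-Y_0\le b(t)\text{ for all }t\in[0,1]\big),\qquad J(b)=\sqrt{-2\Psi(b)}.$$

We use the following result [13, Lemma A.1]. Let $\xi$ be a centred Gaussian vector with nonsingular covariance $\Sigma$, and let $\psi(b)=\ln P(\xi\le b)$, with the inequality taken coordinatewise. Let $\Omega$ be a positive diagonal matrix such that $x^\top\Sigma\Omega x\ge0$ for all $x$. Then for all $b$ and $h$, the vector $y=\nabla\psi(b)-\nabla\psi(b+h)$ satisfies

$$y^\top\Sigma\Omega y\le h^\top\Omega y. \tag{8}$$

**Lemma 5.** *Let $z$ be continuous with $R=R(z)<\infty$. Then*

$$J(b-z)\le J(b)+KR. \tag{9}$$

*If $J(b)<\infty$ and $g\ge0$ is smooth, then*

$$|\Psi(b+g-z)-\Psi(b-z)-\Psi(b+g)+\Psi(b)|\le K\,[t^\gamma g]_\nu\,\big(J(b)+R\big). \tag{10}$$

Inequality (9) is a form of the Gaussian shift inequality in [17].

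*Proof.* By continuity of paths, it suffices to prove both bounds on finite grids in $(0,1]$, with constants independent of the grid. Let $\xi=(Y_{t_j}-Y_0)_j$. Its covariance $\Sigma$ is nonsingular, because $\|y\|\asymp N(y)$.

We regard $\nabla\Psi(b)$ as a measure on the grid. It is nonnegative, and it equals $-\Sigma^{-1}\bar\xi$, where $\bar\xi=E(\xi\mid\xi\le b)$. Jensen's inequality gives, for every $x$,

$$e^{x^\top\bar\xi}\le E\big(e^{x^\top\xi}\mid\xi\le b\big)\le e^{x^\top\Sigma x/2-\Psi(b)}.$$

Taking $x=\Sigma^{-1}\bar\xi$ yields $\|\nabla\Psi(b)\|\le J(b)$. By positivity and Lemma 4(a), whenever $|h|\le Rt^{H+\nu'}$ with $\nu'>0$,

$$|\langle h,\nabla\Psi(b)\rangle|\le R\,\langle t^{H+\nu'},\nabla\Psi(b)\rangle\le K_{\nu'}R\,J(b). \tag{11}$$

Since $\nabla J=-\nabla\Psi/J$, integration along a segment proves (9).

Next, for $s\in[0,1]$, let $y_s=\nabla\Psi(b+sg)-\nabla\Psi(b+sg-z)$. Take $\Omega$ from Lemma 4(b). We have $|\Omega z|\le KRt^{H_1-2\gamma}$ with $H_1-2\gamma>H$, and $J(b+sg)\le J(b)$. Lemma 4(b), (8), (11) and (9) give

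$$c\|t^{-\gamma}y_s\|^2\le Q(\Omega y_s,y_s)\le|\langle\Omega z,y_s\rangle|\le KR\,\big(J(b)+R\big).$$

The left side of (10) equals $\big|\int_0^1\langle t^\gamma g,\,t^{-\gamma}y_s\rangle\,ds\big|$. Lemma 4(a) completes the proof. ∎

### 3.4 The functional relation in the presence of a trend

For continuous $z$ with $R(z)<\infty$, put

$$G_z(\varepsilon)=P\Big(\max_{[0,1]}(Y-Y_0+z)\le\varepsilon\Big)=e^{\Psi(\varepsilon-z)}.$$

**Proposition 6.** *There are $\varepsilon_0>0$ and numbers $C(z)>0$ such that*

$$G_z(\varepsilon)=C(z)\,\varepsilon^\kappa\big(1+O(\varepsilon^p)\big) \tag{12}$$

*uniformly over $\varepsilon\le\varepsilon_0$ and $R(z)\le\varepsilon^{-a}$. Moreover, $C(z)$ is bounded away from zero when $R(z)$ is bounded, and*

$$C(z)\le\sup_{x>0}x^{-\kappa}G_z(x)\le K\big(1+R(z)\big)^{\kappa/a}. \tag{13}$$

*Proof.* Let $\varepsilon$ be small, and call $z$ admissible if $R(z)\le\varepsilon^{-a}$.

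*A lower bound.* The probability in (4) equals $E\,G_V(\varepsilon)$. The function $V$ is admissible except with probability at most $K\exp(-c\varepsilon^{-2a})$. So some admissible $z$ has $G_z(\varepsilon)\ge c\varepsilon^\kappa$. By (9), every admissible $z$ then satisfies

$$J(\varepsilon-z)\le K\varepsilon^{-a},\qquad G_z(\varepsilon)\ge\exp(-K\varepsilon^{-2a}). \tag{14}$$

*Raising the level.* Let $\alpha\in[1,2]$ and define $\rho$ by $\rho^H=\varepsilon^{1+2a}$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $g(t)=(\alpha-1)\varepsilon\chi(t/\rho)$.

The barriers $\alpha\varepsilon$ and $\varepsilon+g$ differ only on $[0,\rho]$. There an admissible $z$ satisfies $|z|\le\varepsilon^{1+a}\le\varepsilon/2$. Anderson's inequality and the self-similarity of $B$ give

$$0\le G_z(\alpha\varepsilon)-e^{\Psi(\varepsilon+g-z)}\le P\Big(\max_{[0,\rho]}|B|>\varepsilon/2\Big)\le K\exp(-c\varepsilon^{-4a}).$$

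By (14), the relative error is smaller than any power of $\varepsilon$.

*Removing the trend.* Since $\nu\le\gamma<H$,

$$[t^\gamma g]_\nu\le K\varepsilon\rho^{\gamma-H-\nu}\le K\varepsilon^{\gamma/H-3a}.$$

Apply (10) with $b=\varepsilon$. By (14), its right side is at most $K\varepsilon^{\gamma/H-4a}=K\varepsilon^p$. Hence, uniformly over admissible $z$,

$$G_z(\alpha\varepsilon)=\frac{G_0(\alpha\varepsilon)}{G_0(\varepsilon)}\,G_z(\varepsilon)\big(1+O(\varepsilon^p)\big). \tag{15}$$

*Identifying the ratio.* Average (15) over admissible $z=V$ and use (4). Since $p<\min(1,\kappa)$, we obtain

$$G_0(\alpha\varepsilon)/G_0(\varepsilon)=\alpha^\kappa\big(1+O(\varepsilon^p)\big).$$

So $\ln(x^{-\kappa}G_z(x))$ oscillates by at most $K\varepsilon^p$ on $[\varepsilon,2\varepsilon]$. An admissible $z$ stays admissible as $\varepsilon$ decreases. Summing over dyadic intervals proves (12).

Choose $\varepsilon_0\le1$ so that the error factor in (12) lies in $[\frac12,2]$, and put $\varepsilon_z=\varepsilon_0(1+R(z))^{-1/a}$. At $\varepsilon=\varepsilon_z$, (14) gives the lower bound on $C(z)$, and $G_z\le1$ gives $C(z)\le2\varepsilon_z^{-\kappa}$. Now (13) follows from (12) for $x\le\varepsilon_z$, and from $G_z\le1$ for $x>\varepsilon_z$. ∎

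Sections 3.2–3.4 use only property (5) of $Y$. This property also holds for $2^HY_{t/2}$. So the upper bound in (13) is valid for the maximum over $[0,\frac12]$ as well.

### 3.5 Proof of Theorem 1

Absorb $V'$ into $Z$, and put $z_k(t)=Z_{k-1+t}-Z_{k-1}$ and $R_k=R(z_k)$. Every moment of $R_k$ is bounded in $k$, and

$$P(W_k\le x\mid Z)=G_{z_k}(x).$$

The probability that $R_k>\varepsilon^{-a}$ is smaller than any power of $\varepsilon$. So (12) and (13) prove part (a), with $c_k=E\,C(z_k)$.

**Mean number of small values.** Let $\Lambda=\sum_{k\le n}C(z_k)$. By (13), $E\Lambda\le Kn$. By Markov's inequality, the probability that more than half of the $R_k$ exceed $R$ is at most $K/R$. Together with the lower bound on $C(z)$, this shows that $\Lambda/n$ and $n/\Lambda$ are both bounded in probability.

Put $\varepsilon_n=(4m/\Lambda)^{1/\kappa}$. We have $\max_{k\le n}R_k=O_P(n^s)$ for every $s>0$. So, with probability tending to one, $\varepsilon_n\le\varepsilon_0$ and all $R_k\le\varepsilon_n^{-a}$. Then

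$$F_n(x):=\sum_{k\le n}G_{z_k}(x)=\Lambda x^\kappa\big(1+O(\varepsilon_n^p)\big),\qquad 0<x\le\varepsilon_n. \tag{16}$$

**Poisson approximation.** We work conditionally on $Z$ and use [18, Theorem 2]. It concerns finitely many indicators $I_i$, each independent of the family of those outside its neighbourhood. Their joint law is within total variation $4(b_1+b_2)$ of the law of independent Poisson variables with the same means. Here $b_1$ is the sum of $EI_i\,EI_j$ over neighbouring pairs, including $i=j$, and $b_2$ is the sum of $E\,I_iI_j$ over distinct neighbours.

Apply this to the events $\{W_k\in I\}$, where $I$ runs through a finite partition of $[0,\varepsilon_n]$. Call two events neighbours when their indices $k$ differ by at most one. The required independence follows from Lemma 3.

The event $\{W_k\le\varepsilon_n\}$ implies the corresponding event for the first half of the $k$-th candlestick. That half is independent of candlestick $k+1$. Using (13) for whole and half candlesticks, we get

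$$b_1+b_2\le Kn\,\varepsilon_n^{2\kappa}\max_{k\le n}(1+R_k)^{2\kappa/a}=O_P\big(m^2n^{s-1}\big)$$

for every $s>0$. This tends to zero because $\theta<1/2$.

The bound does not depend on the partition. Refining the partition shows that the $W_k$ lying in $[0,\varepsilon_n]$ are, up to total variation $o_P(1)$, the points of a Poisson process with mean function $F_n$.

**The limit law.** These Poisson points are $F_n^{-1}(\Gamma_j)$ for $\Gamma_j\le F_n(\varepsilon_n)$, where $\Gamma_1<\Gamma_2<\dots$ are the arrivals of a unit-rate Poisson process. With probability tending to one, $\Gamma_{m+1}\le2m\le F_n(\varepsilon_n)$. By (16) there is therefore a coupling under which, with probability tending to one,

$$W_{(j)}=(\Gamma_j/\Lambda)^{1/\kappa}\big(1+O(\varepsilon_n^p)\big)\qquad\text{for all }j\le m+1 .$$

The ratios $\Gamma_j/\Gamma_{m+1}$, $j\le m$, are the order statistics of $m$ independent uniform variables. Hence

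$$\kappa T=\frac{E_1+\dots+E_m}{m}+O_P\big((m/n)^{p/\kappa}\big),$$

with independent standard exponential $E_j$.

The map $x\mapsto1+1/(1+x)$ sends $1/\kappa$ to $2-H=D$, and its derivative there is $-(1-H)^2$. This proves (b).

If $\theta<\eta/(1-H+\eta)$, choose $p$ so close to $\eta/(2H)$ that $\sqrt m\,(m/n)^{p/\kappa}\to0$. The central limit theorem then gives (c), with standard deviation

$$(1-H)^2/\kappa=H(1-H)=(2-D)(D-1).$$

∎

## 4. Conclusions

Under (A) and (B), the opens and highs of candlesticks of one fixed duration determine the fractal dimension. Estimate (2) converges at a polynomial rate. Its limit law does not involve the amplitude, the trend, the low-frequency spectrum or the duration. At a fixed duration, neither the two-scale formula, nor regression over covers, nor any use of close prices is consistent on this class.

The method works because a high is taken over the whole path, so a very small $W_k$ records what happened just after the open. This is also its practical limitation: the theorem assumes exact highs. The values entering (2) range from order $n^{-H/(1-H)}$ to order $(m/n)^{H/(1-H)}$, and price rounding and gaps between trades must be negligible at that level. We do not claim that the range of $\theta$ in Theorem 1(c) is optimal.
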